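# KAM tori from $C^1$ approximations: a smallness condition independent of the analyticity strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an *a posteriori* KAM theorem for analytic exact symplectic maps in which the approximate torus is controlled only in $C^1$. Known smallness conditions involve the width $\rho$ of the strip of analyticity of the approximation: $\gamma^4\rho^{4\tau}$ in the theorem of Figueras, Haro and Luque, and $\gamma^2\rho^{2\tau+1}$ in later work. Our condition does not involve $\rho$, and neither does the strip of the invariant torus that we obtain. Under a uniform twist condition, the admissible error is $\gamma^{2+\delta}$ for every $\delta>0$. This holds for area-preserving maps, and in every dimension if a modulus of continuity of the derivative is fixed. Examples show that the exponents are optimal.

## 1. Introduction

A quasi-periodic invariant torus of a symplectic map $F$ is a solution of $F(K(\theta))=K(\theta+\omega)$. An *a posteriori* KAM theorem states that a non-degenerate approximate solution lies near an exact one. This point of view goes back to Moser and Zehnder [Ze], and a version without action-angle variables was proved in [LGJV]. Figueras, Haro and Luque [FHL] made all its constants explicit, and validated the golden curve of the standard map at the parameter $0.9716$.

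The theorem of [FHL] asks that $K$ be analytic in a strip of width $\rho$ and that its invariance error $E$ satisfy
$$\mathfrak C_1\|E\|_\rho<\gamma^4\rho^{4\tau},\tag{1.1}$$
where $(\gamma,\tau)$ are the Diophantine constants of $\omega$. The invariant torus is obtained in a narrower strip. Villanueva [V1, V2] and Figueras and Haro [FH] replaced the right-hand side by $\gamma^2\rho^{2\tau+1}$, which is the best condition known to us. Theorems in finite regularity [GL, CL, AS] use instead norms of $K$ whose order grows with $\tau$. In applications $\rho$ can be tiny although $F$ is entire: it is about $4\cdot10^{-7}$ in the computation just mentioned.

The goal of this paper is to show that $\rho$ can be removed. We keep the analytic bounds on $F$, and use only bounds for $DK$, the frame and the torsion on the real torus.

- If the invariance error in $C^1$ and the Lagrangian defect are below a power of $\gamma$, there is an analytic invariant torus (Theorem 2.1).
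- For $n=1$, under exactly the hypotheses of [FHL], the factor $\rho^{4\tau}$ becomes $\rho$. This exponent is optimal.
- For $n\ge2$ we need a uniform version of the twist condition, or a $C^2$ bound on $K$. The averaged twist condition alone is not enough.
- Under the uniform condition, the power of $\gamma$ is $2+\delta$, and $\delta$ cannot be $0$ (Theorem 2.2).

Two limitations should be stated. For $n\ge2$ we reach the exponent $2+\delta$ only with a constant depending on a modulus of continuity of $DK$, and we do not know whether this can be avoided. Also, our constants are computable but very poor, so we do not improve the value $0.9716$.

Several ideas come from earlier work. The curvilinear correction of a torus and the separate treatment of tangent and normal errors are from [V1, FH]. Proposition 4.3 is the analogue of their results in our setting, and is not claimed as new. The use of twist to control tangent planes is in the spirit of Arnaud's work on Green bundles [Ar]. Section 3.3 adapts the midpoint arguments of Mazur–Ulam and John [Jo]. For circle diffeomorphisms, a $C^1$ bound on the conjugacy is known to control its higher derivatives [He, Yo], by one-dimensional methods.

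The paper is organized as follows.

- Section 2 states the theorems and reduces them to three propositions.
- Section 3 shows that $K$ is almost affine on a long range of scales.
- Section 4 studies the correction of analytic approximate tori.
- Section 5 contains the main iteration. It smooths $K$ repeatedly in adapted coordinates and involves no small divisors.
- Section 6 gives the examples.

## 2. A KAM theorem for approximate tori of class $C^1$

### 2.1 Geometric setting

Let $\mathcal A\subset\mathbb T^n\times\mathbb R^n$ be an annulus with an exact symplectic form $\boldsymbol\omega=d\boldsymbol\alpha$. The forms are represented by a vector $a$ and the matrix $\Omega=Da^\top-Da$. Let $F$ be an exact symplectic map of $\mathcal A$, homotopic to the identity.

We work with lifts. A *parameterization* is a map $Z$ such that $Z(\theta)-(\theta,0)$ is periodic. We write $\langle f\rangle$ for the average of $f$, and
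$$f_+=f(\cdot+\omega),\quad f_{[t]}=\sum_{0\le j<t}f(\cdot+j\omega),\quad E_Z=F\circ Z-Z_+,\quad \Omega_Z=DZ^\top\Omega(Z)DZ .$$

Given a $C^1$ parameterization $K$ and a continuous map $N_0:\mathbb T^n\to\mathbb R^{2n\times n}$, we define as in [FHL]
$$B=-(DK^\top\Omega(K)N_0)^{-1},\qquad A=-\tfrac12B^\top N_0^\top\Omega(K)N_0B,\qquad N=DK\,A+N_0B,$$
$$P=(DK\ \ N),\qquad T=N_+^\top\Omega(K_+)DF(K)N .$$
We put $E=E_K$ and measure the error by
$$\varepsilon=\|E\|_0+\|DE\|_0+\|\Omega_K\|_0,$$
where $\|\cdot\|_0$ is the supremum on the real torus. For $n=1$ the last term vanishes.

Assume the bounds $H_1$–$H_3$ below and that $\varepsilon$ is small. The pointwise computations in [FHL, §2.4] give
$$P^\top\Omega(K)P=\begin{pmatrix}0&-I\\ I&0\end{pmatrix}+O(\varepsilon),\qquad P_+^{-1}DF(K)P=\begin{pmatrix}I&T\\0&I\end{pmatrix}+O(\varepsilon).\tag{2.1}$$
In particular, $P^{-1}$ and $\Omega(K)^{-1}$ are bounded.

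For a $C^1$ homotopy $X_s$ of parameterizations, let $\chi=\int_0^1(\partial_sX_s)^\top\Omega(X_s)DX_s\,ds$. Cartan's formula gives, in the sense of distributions,
$$X_1^*\boldsymbol\alpha-X_0^*\boldsymbol\alpha-\chi\ \text{ is exact},\qquad \Omega_{X_1}-\Omega_{X_0}=d\chi.\tag{2.2}$$

### 2.2 Norms, smoothing and small divisors

Vectors carry the Euclidean norm, and $\|\cdot\|_\rho$ is the supremum on the complex strip $\mathbb T^n_\rho$. Unless stated otherwise, $C$, $c$ and $O(\cdot)$ depend only on $n$, $\tau$ and the bound $\sigma$ of Section 2.3. For $t\ge1$ we also use the norm
$$|(x,y)|_t=\max(|x|,t|y|).$$
The symbol $O_t(\cdot)$ denotes a bound in this norm, or in its operator norm.

The frequency is $(\gamma,\tau)$-Diophantine, with $\tau\ge n$, if $|k\cdot\omega-p|\ge\gamma|k|_1^{-\tau}$ for all $k\in\mathbb Z^n\setminus\{0\}$ and $p\in\mathbb Z$. Then $\gamma\le1/2$. The zero-average solution $u=\mathcal Rv$ of $u-u_+=v-\langle v\rangle$ satisfies Rüssmann's estimate ([Ru], [FHL, §4.2])
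$$\|\mathcal Rv\|_{\rho-r}\le C\gamma^{-1}r^{-\tau}\|v\|_\rho.\tag{2.3}$$

Let $S_r$ be the Fourier multiplier $\psi(rk)$, where $\psi$ is smooth, real and even, equals $1$ on the unit ball, and is supported in the ball of radius $2$. Its kernel is even and entire, decays rapidly on strips, and has vanishing higher moments. Hence, for $4r\le R$ and $p\ge1$,
$$\begin{aligned}
\|D^kS_rf\|_{2r}&\le C_kr^{-k}\|f\|_0,\\
\|f-S_rf\|_{2r}&\le C_p(r/R)^p\min(\|f\|_R,R\|Df\|_R),\\
\|gS_rf-S_r(gf)\|_{2r}&\le Cr\|Dg\|_{2r}\|f\|_0 .
\end{aligned}\tag{2.4}$$
Applying (2.3) to $S_rf$ gives
$$\|t^{-1}f_{[t]}-\langle f\rangle\|_0\le\|f-S_rf\|_0+C\|f\|_0/(t\gamma r^\tau),\tag{2.5}$$
$$\|f-\langle f\rangle\|_0\le Cr\|Df\|_0+C\gamma^{-1}r^{-\tau}\|f-f_+\|_0.\tag{2.6}$$
Put $\nu=(n+1)(\tau+1)$. Applying (2.5) to a Lipschitz bump of radius $h$, with $r=ch^{n+1}$, we find that
$$\{j\omega\}_{0\le j<t}\ \text{ is $h$-dense in }\mathbb T^n\ \text{ if }\ t\ge C\gamma^{-1}h^{-\nu}.\tag{2.7}$$

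### 2.3 Statement of the theorems

Fix $\sigma\ge1$. The hypotheses are the following.

- **$H_1$.** $F$ and $a$ extend holomorphically to the complex $1/\sigma$-neighbourhood of $K(\mathbb T^n)$, whose real points lie in $\mathcal A$. There $|DF|,|Da|\le\sigma$.
- **$H_2$.** $K$ is a $C^1$ parameterization with $\|DK\|_0\le\sigma$.
- **$H_3$.** $\|N_0\|_0,\|B\|_0\le\sigma$.
- **$H_4$.** There are an integer $m\ge1$ and a matrix $Q$ with $|Q|\le\sigma$ such that $u^\top Q\,T_{[m]}(\theta)u\ge m|u|^2$ for all $\theta$ and $u$.
- **$H_5$.** $\omega$ is $(\gamma,\tau)$-Diophantine.

The condition $\det\langle T\rangle\ne0$ of [FHL] implies $H_4$ for some $m$, with $Q=2\langle T\rangle^{-1}$, by unique ergodicity. For a graph $K=(h,\cdot)$ of the standard map with vertical $N_0$, we have $T=1/(h'h'_+)$, so $m=1$.

**Theorem 2.1.** *There are $\mathfrak a$ and $C$, depending only on $n,\tau,\sigma$, with the following property. If $H_1$–$H_5$ hold and*
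$$\varepsilon\le(\gamma/m)^{\mathfrak a},$$
*then there is a real-analytic embedded parameterization $K_\infty$ with $F\circ K_\infty=(K_\infty)_+$. It is analytic in the strip of width $\rho_\infty=(\gamma/m)^{\mathfrak a}$, and*
$$\|DK_\infty\|_{\rho_\infty}\le C,\qquad \|K_\infty-K\|_0\le C\left(\frac{\|E\|_0}{\gamma^2}\right)^{1/(2\tau+1)}.\tag{2.8}$$
*If $n=1$, the same holds, with $m=1$, when $H_4$ is replaced by $|\langle T\rangle|\ge1/\sigma$.*

**Theorem 2.2.** *Assume $H_1$–$H_5$ and let $0<\delta\le1$. If*
$$\varepsilon\le c\,\gamma^{2+\delta},$$
*then the conclusion of Theorem 2.1 holds with $\rho_\infty=c\gamma^\delta$. For $n=1$, the constants $c,C$ depend only on $\tau,\sigma,m,\delta$. For $n\ge2$, they also depend on $n$ and on a modulus of continuity of $DK$.*

**Corollary 2.3.** *Assume the hypotheses of the KAM theorem of [FHL, §2.3], with $\rho\le1$. Each of the following can replace (1.1), and gives a torus whose strip does not depend on $\rho$.*

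1. *$n=1$ and $\|E\|_\rho\le\gamma^{\mathfrak a}\rho$.*
2. *$H_4$ holds and $\|E\|_\rho\le(\gamma/m)^{\mathfrak a}\rho^{\tau+1}$.*
3. *$\|D^2K\|_0,\|DN_0\|_0\le\sigma$ and $\|E\|_0\le\gamma^{\mathfrak a}$.*

*Here $\mathfrak a$ depends only on $n,\tau,\sigma$ and on the bounds in those hypotheses, including the distance from the torus to the boundary of the complex domain of $F$.*

**Remark 2.4.** An invariant curve of the standard map with $1/\sigma\le h'\le\sigma$ therefore persists on a parameter interval whose length depends only on $\sigma,\gamma,\tau$. Thus breakdown forces blow-up of $\|h'\|_0+\|1/h'\|_0$. The criterion of [CL] uses high Sobolev norms.

### 2.4 Proof of the theorems

We say that $K$ is *$\kappa$-flat on $[\ell',\ell]$* if
$$|K(\theta+v)+K(\theta-v)-2K(\theta)|\le\kappa|v|\qquad\text{for all }\theta\text{ and }\ell'\le|v|\le\ell .$$
The first proposition, proved in Section 5, says that flatness is enough. The other two, proved in Section 3, provide it.

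**Proposition 2.5.** *Assume $H_1$–$H_5$ and let $0<\mu\le1/(2\tau)$. There are $\kappa,c,C$, depending only on $n,\tau,\sigma,\mu$, with the following property. Let*
$$0<\ell\le cm^{-4},\qquad r_*=c\,\ell(\gamma\ell^\tau)^{2\mu},\qquad\varepsilon_*=c\gamma^2r_*^{2\tau+1}.$$
*If $K$ is $\kappa$-flat on $[r_*,\ell]$ and $\varepsilon\le\varepsilon_*$, then the conclusion of Theorem 2.1 holds with $\rho_\infty=r_*$. If $\varepsilon\le\varepsilon_*^2$, then (2.8) also holds for any other Diophantine pair of $\omega$, with $C$ depending on its exponent.*

**Proposition 2.6.** *Assume either set of hypotheses of Theorem 2.1. For every $0<\kappa<1$ there is $\mathfrak a_0=\mathfrak a_0(n,\tau,\sigma,\kappa)$ such that, if $\varepsilon\le(\gamma/m)^{\mathfrak a_0}$, some $\ell\in[(\gamma/m)^{\mathfrak a_0},\kappa\gamma]$ has these properties:*

- *$K$ is $\kappa$-flat on $[\ell^4,\ell]$;*
- *$H_4$ holds with some $m'\le\ell^{-1/5}$ in place of $m$, and a constant $C(n,\tau,\sigma)$ in place of $\sigma$.*

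**Proposition 2.7.** *There is an absolute constant $d$ with the following property. Let $n=1$, assume $H_1$–$H_4$, and let $\kappa>0$ and $0<\mu<1/3$. There are $c,C,q_0$, depending on $\sigma,m,\kappa,\mu$, such that if $q\ge q_0$ and $p$ are integers and*
$$\alpha=q\omega-p,\qquad 0<|\alpha|\le cq^{-d},\qquad\varepsilon\le\alpha^2,$$
*then $K$ is $\kappa$-flat on $[C|\alpha|,\,cq^{-d}|\alpha|^{3\mu}]$.*

*Proof of Theorem 2.1.* Take $\mu=1/(2\tau)$, and apply Proposition 2.6 with $\kappa$ small. Then $\ell\le cm'^{-4}$ and $r_*\ge c\ell^3\ge\ell^4$. Since $\gamma/m\le1/2$, constants are absorbed by powers of $\gamma/m$. So for $\mathfrak a$ large, Proposition 2.5 applies, and $\varepsilon\le\varepsilon_*^2$. ∎

*Proof of Theorem 2.2.* If a modulus of continuity of $DK$ is given, then $K$ is $\kappa$-flat on $[0,\ell]$ for an $\ell$ independent of $\gamma$. Apply Proposition 2.5 with $2\mu(2\tau+1)=\delta$.

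Now let $n=1$. By Theorem 2.1 we may assume that $\gamma$ is small. Put
$$\mu_1=\frac{\delta}{18(2\tau+1)},\qquad\tau'=\frac{2\max(d,\tau)}{\mu_1},\qquad\delta'=\frac\delta{\mathfrak a'},$$
where $\mathfrak a'\ge1$ is the exponent of Theorem 2.1 for $\tau'$.

If $\omega$ is $(\gamma^{\delta'},\tau')$-Diophantine, apply Theorem 2.1 with this pair. Its proof had $\varepsilon\le\varepsilon_*^2$, so (2.8) holds for $(\gamma,\tau)$ too.

Otherwise there are $q_1\ge1$ and $p_1$ with
$$\gamma q_1^{-\tau}\le|q_1\omega-p_1|<\gamma^{\delta'}q_1^{-\tau'}.$$
Hence $q_1^{\tau'}\le\gamma^{-2}$. Let $\mu=\mu_1\delta'/2$, take $\kappa$ from Proposition 2.5, and take $q_0$ from Proposition 2.7 with exponent $\mu_1$. For $(q,p)=q_0(q_1,p_1)$ we get
$$\gamma^{1+\mu_1}\le|\alpha|\le C\gamma^{\delta'},\qquad q^d\le C|\alpha|^{-\mu_1},\qquad\varepsilon\le\alpha^2 .$$
So $K$ is $\kappa$-flat on $[C|\alpha|,\ell]$ with $\ell=c|\alpha|^{4\mu_1}$. Moreover,
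$$r_*\ge c\ell^2\gamma^{\mu_1\delta'}\ge c|\alpha|^{9\mu_1}.$$
This exceeds $C|\alpha|$ for small $\gamma$, and it is at least $c\gamma^{18\mu_1}$. Therefore $\varepsilon_*\ge c\gamma^{2+\delta}$, and Proposition 2.5 applies. ∎

*Proof of Corollary 2.3.* Items 1 and 2 follow from the Cauchy estimate for $DE$ and from the bound $\|\Omega_K\|_0\le C\|E\|_\rho/(\gamma\rho^{\tau+1})$ of [FHL, §2.4].

In item 3, $T$ and $\Omega_K$ have bounded Lipschitz constants. By (2.5), $H_4$ holds with $m\le C/\gamma$. Interpolation gives $\|DE\|_0\le C\|E\|_0^{1/2}$, and symplecticity gives the same bound for $\Omega_K-(\Omega_K)_+$. Since $\langle\Omega_K\rangle=0$, (2.6) bounds $\varepsilon$ by $C\gamma^{-1}\|E\|_0^{1/(2\tau+2)}$. ∎

## 3. On the flatness of approximately invariant tori

### 3.1 The tangent planes

Let $M_j(\theta)$, $j\in\mathbb Z$, be the cocycle generated by $DF\circ K$ over the rotation. We extend $T_{[j]}$ to negative $j$ as an additive cocycle. In (2.1), the triangular matrix has $t$-norm $1+O(1/t)$ and the error is $O_t(t\varepsilon)$. Hence, for $|j|\le t$ and $t^2\varepsilon\le1$,
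$$P(\theta+j\omega)^{-1}M_j(\theta)P(\theta)=\begin{pmatrix}I&T_{[j]}(\theta)\\0&I\end{pmatrix}+O(t^3\varepsilon).\tag{3.1}$$
It follows, by telescoping for the second bound, that
$$|M_j|\le Ct,\qquad|M_j(\theta)-M_j(\theta')|\le Ct^3|\theta-\theta'|.\tag{3.2}$$
Under $H_4$, splitting the sum into blocks of length $m$ gives
$$|T_{[t]}^{-1}|\le C/t\qquad\text{for }t\ge Cm.\tag{3.3}$$

Let $V(\theta)$ be the range of $DK(\theta)$, and $\pi_\theta$ the orthogonal projection onto it. Put $o(h)=\sup_{|\theta-\theta'|\le h}|\pi_\theta-\pi_{\theta'}|$.

**Lemma 3.1.** *(a) Under $H_4$, we have $o(t^{-3})\le C/t$ whenever $t\ge Cm$ and $t^3\varepsilon\le1$.*

*(b) Under either set of hypotheses of Theorem 2.1, there is $b\ge6$ such that $o(t^{-b})\le t^{-3}$ whenever $t\ge m/\gamma$ and $\varepsilon\le t^{-b}$.*

*Proof.* Suppose that $|T_{[j]}(\theta)^{-1}|\le1/R$ for some $0<j\le t$, and that $|\theta-\theta'|\le t^{-3}$ and $t^3\varepsilon\le1$. A unit vector $z\in V(\theta')$ satisfies $|M_j(\theta')z|\le C$ by (3.1), so $|M_j(\theta)z|\le C$ by (3.2). Write $z=P(\theta)(u,w)$. Then (3.1) gives $|w|\le C/R$, and so $|\pi_\theta-\pi_{\theta'}|\le C/R$. With (3.3), this proves (a), and also (b) under $H_4$.

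Now let $n=1$ and $|\langle T\rangle|\ge1/\sigma$. For a large integer $R$, some point has $|T_{[R]}|\ge R/\sigma$. By (3.1) and (3.2), $|T_{[R]}|\ge cR$ within distance $R^{-3}$ of that point. By (2.7), every $\theta$ has an iterate $\theta+i\omega$ in this interval, with $0\le i\le C\gamma^{-1}R^{3\nu}$. Hence one of $|T_{[i]}(\theta)|$ and $|T_{[i+R]}(\theta)|$ is at least $cR/2$. Apply the first paragraph with $R=\lceil Ct^3\rceil$. ∎

**Lemma 3.2.** *If $o(h)\le1/2$, then $\pi_{\theta_0}K$ maps an open set $U$, with $B(\theta_0,ch)\subset U\subset B(\theta_0,h)$, diffeomorphically onto a ball of $V(\theta_0)$. The inverse map has Lipschitz constant at most $C$.*

*Proof.* On $B(\theta_0,h)$, the derivative of $\pi_{\theta_0}K$ has inverse bounded by $C$. So the rays of length $h/C$ from $\pi_{\theta_0}K(\theta_0)$ lift, and they define an inverse branch on that ball. By uniqueness of lifts, its image contains $B(\theta_0,h/(C\sigma))$. ∎

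### 3.2 An almost invariant norm

For $z=DK(\theta)u$, put
$$\|z\|_\theta^t=p^t_\theta(u)=\max_{|j|\le t}|DK(\theta+j\omega)u| .$$
Then $|z|\le\|z\|^t_\theta\le C|z|$, and $\|z\|_\theta^t=\max_{|j|\le t}|M_j(\theta)z|+O(t^3\varepsilon|z|)$.

Take $t$ as in Lemma 3.1(b), points with $|\theta-\theta'|\le t^{-b}$, and unit vectors $z\in V(\theta)$ and $z'\in V(\theta')$. Comparing both with $\pi_\theta z'$ and using (3.2), we get
$$\big|\,\|z\|^t_\theta-\|z'\|^t_{\theta'}\big|\le C|z-z'|+C/t.\tag{3.4}$$

**Lemma 3.3.** *Given $0<\kappa_0<1$ and $R\ge1$, there is $\mathfrak a_1$ with the following property. If $\varepsilon$ is below a sufficiently large power of $\gamma/m$, there is an integer $s$ with $\max(m/\gamma,1/\kappa_0)\le s\le(m/\gamma)^{\mathfrak a_1}$ such that*
$$p^s_{\theta+j\omega}\le(1+\kappa_0)\,p^s_\theta\qquad\text{for all }\theta\text{ and }|j|\le s^R.\tag{3.5}$$

*Proof.* Let $\phi_t(\theta)$ be the mean of $\|\cdot\|_\theta^t$ over the Euclidean unit sphere of $V(\theta)$. It is non-decreasing in $t$ and lies in $[1,C]$. By (3.4), it varies by at most $C/t$ on balls of radius $t^{-b}$.

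Put $\kappa_1=c\kappa_0^n$, $t_0=\lceil\max(m/\gamma,C/\kappa_1)\rceil$ and $t_{i+1}=t_i^{R'}$, where $R'$ is a large integer. For some $i\le C/\kappa_1$,
$$\max\phi_{t_{i+1}}\le\max\phi_{t_i}+\kappa_1 .$$
On the ball of radius $t_i^{-b}$ about a maximum point of $\phi_{t_i}$, it follows that $\phi_{t_{i+1}}-\phi_{t_i}\le2\kappa_1$. The difference of the two norms is non-negative and $C$-Lipschitz on the sphere, so it is at most $C\kappa_1^{1/n}\le\kappa_0$. Thus $p^{t_{i+1}}\le(1+\kappa_0)p^{t_i}$ on this ball.

By (2.7), every $\theta$ has an iterate $\theta'$ in the ball after at most $J=\lceil C\gamma^{-1}t_i^{b\nu}\rceil$ steps. Therefore
$$p_\theta^{t_{i+1}-J}\le p^{t_{i+1}}_{\theta'}\le(1+\kappa_0)p_{\theta'}^{t_i}\le(1+\kappa_0)p_\theta^{t_i+J}.$$
Take $s=t_i+J$, with $R'$ so large that $t_{i+1}-J\ge s+s^R$. ∎

### 3.3 Proof of Proposition 2.6

Apply Lemma 3.3 with $\kappa_0=c\kappa^2$, and with $R$ to be chosen at the end.

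**Flatness.** Let $\mathsf d$ be the length metric on $\mathbb R^n$ defined by the norms $p^s_\theta$. It is periodic and equivalent to the Euclidean metric. Put $h_0=C(\gamma s^R)^{-1/\nu}$. By (3.5) and (2.7), for every $w\in\mathbb R^n$,
$$\mathsf d(\theta+w,\theta'+w)\le(1+\kappa_0)\mathsf d(\theta,\theta')+Ch_0.\tag{3.6}$$

Fix $\theta_0$, and put $X=\pi_{\theta_0}K$ and $\|\cdot\|=\|\cdot\|^s_{\theta_0}$. By (3.4), $\|DX(\theta)u\|=(1+O(\kappa_0))p_\theta^s(u)$ on $B(\theta_0,s^{-b})$. We map geodesics forward, and lift segments by Lemma 3.2. This gives
$$\|X(\theta)-X(\theta')\|=(1+O(\kappa_0))\,\mathsf d(\theta,\theta')\qquad\text{on }B(\theta_0,cs^{-b}).$$

Let $h_0/\kappa_0\le|v|\le cs^{-b}$ and $2D=\mathsf d(\theta_0-v,\theta_0+v)$. Let $\theta_0+w$ be a $\mathsf d$-midpoint of these two points. By (3.6), the point $\theta_0-w$ is also within $(1+C\kappa_0)D$ of both. So, for either sign, the vectors
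$$z_1=X(\theta_0\pm w)-X(\theta_0-v),\qquad z_2=X(\theta_0+v)-X(\theta_0\pm w)$$
satisfy $\|z_i\|\le(1+C\kappa_0)D$ and $\|z_1+z_2\|\ge(2-C\kappa_0)D$.

The norm $\|\cdot\|$ is a maximum of uniformly equivalent Euclidean norms. The parallelogram law, for the one attaining $\|z_1+z_2\|$, gives $|z_1-z_2|\le C\sqrt{\kappa_0}|v|$. Thus both points $X(\theta_0\pm w)$ are within $C\sqrt{\kappa_0}|v|$ of $\frac12(X(\theta_0+v)+X(\theta_0-v))$. Lemma 3.2 gives $|w|\le C\sqrt{\kappa_0}|v|$, so the same holds for $X(\theta_0)$.

Finally, $(I-\pi_{\theta_0})DK=O(s^{-3})$ on the ball. Hence $K$ is $\kappa$-flat on $[h_0/\kappa_0,\,cs^{-b}]$.

**Twist.** Only the case $n=1$, $|\langle T\rangle|\ge1/\sigma$ needs proof. Put $\mathbf u=DK/|DK|$ and $\tilde N=-\Omega(K)^{-1}\mathbf u/|DK|$. Then $N=\tilde N+g\,DK$ with $g$ bounded, and
$$T=\tilde T+g-g_++O(\varepsilon),\qquad\tilde T=\tilde N_+^\top\Omega(K_+)DF(K)\tilde N .$$
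Put $p(\theta)=p^s_\theta(1)=|DK|\,\|\mathbf u\|_\theta^s$. Then $\tilde T=f/(p\,p_+)$, where $f$ is a Lipschitz function of $K$, $\mathbf u$, $\|\mathbf u\|^s$ and their translates by $\omega$.

By Lemma 3.1(b) and (3.4), $f$ varies by $O(1/s)$ on intervals of radius $s^{-b}$. So $\|f-S_rf\|_0\le C/s$ for $r=s^{-b-1}$. Let $R_0=\lceil(b+1)\tau+2\rceil$ and $m'=s^{R_0}$, and take $R\ge R_0$. By (3.5), $p$ is constant up to a factor $1+O(\kappa_0)$ along orbit segments of length $m'$. Then (2.5) gives
$$T_{[m']}/m'=p^{-2}\langle f\rangle+O(\kappa_0).$$
Averaging shows that $|\langle f\rangle|\ge c$. Hence $T_{[m']}$ has constant sign and modulus at least $cm'$.

To finish, take $\ell=s^{-b'}$ with $b'\ge5R_0$ so large that $\ell\le cs^{-b}$. Then take $R$ so large that $h_0/\kappa_0\le\ell^4$. ∎

### 3.4 Proof of Proposition 2.7

Here $O^*(Y)$ means a quantity bounded by $Cq^{d}Y$, where the absolute constant $d$ may increase from line to line.

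Fix $\theta_0$. We use the affine coordinates $K(\theta_0)+P(\theta_0)(x,y)$, and put $\mathcal F=F^q-(p,0)$. By (3.2) and variation of constants, complex orbits starting within $q^{-5}$ of $K(\theta_0)$ stay within $Cq^{-4}$ of $K(\theta_0+j\omega)$ for $0\le j\le q$. On that ball, $D\mathcal F=M_q(\theta_0)+O(1/q)$. Likewise,
$$\mathcal F(K(\theta))=K(\theta+\alpha)+O(q^2\varepsilon).$$

By (3.1), (3.3) and Lemma 3.1(a), $\partial_x\mathcal F^x=O(1)$, and $\partial_y\mathcal F^x$ is within $O(1/q)$ of a constant of modulus comparable to $q$. So $x$ and $v=\mathcal F^x(x,y)-x$ are holomorphic coordinates. On a polydisc of radius $r$ about the origin, with $1/r=O^*(1)$,
$$\mathcal F(x,v)=(x+v,\ v+W(x,v)),\qquad|W|\le1 .$$
This map preserves an area form $\varrho\,dx\wedge dv$, where $\varrho$, $1/\varrho$ and $D\varrho$ are $O^*(1)$. Its Jacobian is $1+W_v-W_x$. Writing $W_0=W(\cdot,0)$, we deduce that
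$$W(x,v)=W_0(x)+vW_0'(x)+O^*(|vW_0(x)|+|v|^2).$$

Let $h(\theta)$ be the $x$-coordinate of $K(\theta)$. By Lemma 3.1(a), $c\le h'\le C$ for $|\theta-\theta_0|\le r$. Put $v(\theta)=h(\theta+\alpha)-h(\theta)=O(\alpha)$. Then
$$v(\theta+\alpha)-v(\theta)=W(h(\theta),v(\theta))+O^*(\alpha^2).$$
Hence $W_0=O^*(|\alpha|)$ on a real interval of radius $cr$.

We now use the Landau–Kolmogorov inequality together with Cauchy estimates. If $g$ is holomorphic and bounded by $1$ on the disc of radius $r$, and $|g|\le Y\le1$ on such an interval, then $|g'|\le Cr^{-1}Y^{1-\mu}$ on a smaller one. So $W_0'=O^*(|\alpha|^{1-\mu})$, and
$$v(\theta+\alpha)-v(\theta)=W_0(h(\theta))+O^*(|\alpha|^{2-\mu}).\tag{3.7}$$
Let $U$ be the primitive of $W_0$ with $U(0)=0$. Multiplying (3.7) by $h(\theta+2\alpha)-h(\theta)$ gives
$$v(\theta+\alpha)^2-v(\theta)^2=U(h(\theta+2\alpha))-U(h(\theta))+O^*(|\alpha|^{3-\mu}).$$
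Summing at most $1/|\alpha|$ of these identities, we get $U=O^*(|\alpha|^{2-\mu})$. Interpolating again, $W_0=O^*(|\alpha|^{2-3\mu})$.

By (3.7), second differences of $h$ with step $\alpha$ are $O^*(|\alpha|^{2-3\mu})$. Summing them, for $|u|\le cr$,
$$|h(\theta_0+u)+h(\theta_0-u)-2h(\theta_0)|\le Cq^d|\alpha|^{-3\mu}u^2+C|\alpha| .$$
By Lemma 3.1(a), the $y$-coordinate of $K(\theta_0\pm u)$ is $O(|u|/q)$. Taking $q_0$ large finishes the proof. ∎

## 4. Correction of analytic approximate tori

### 4.1 Adapted coordinates

Let $\rho\le c$. A real-analytic parameterization $Z$ is *regular* on $\mathbb T^n_\rho$ if its image is within $C_0\rho$ of $K(\mathbb T^n)$, and $L=DZ$ satisfies $|L|,|(L^\top L)^{-1}|\le C_0$. The constants of this section also depend on $C_0$.

For $r\le\rho$ and $t\ge1$, we say that $Z$ is *$(r,t,\beta)$-accurate* on $\mathbb T^n_\rho$ if
$$\|E_Z\|_\rho\le\frac{\beta r}t,\qquad\|L_+^\top\Omega(Z_+)E_Z\|_\rho\le\frac{\beta r}{t^2},\qquad\|\Omega_Z\|_\rho\le\frac\beta t .$$
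Throughout this section, $Z$ is regular and accurate, and $\beta\le c$. Define
$$\hat N=-\Omega(Z)^{-1}L(L^\top L)^{-1},\qquad\hat P=(L\ \ \hat N),\qquad\Phi(x,y)=Z(x)+\hat N(x)y .$$
The matrix $J=D\Phi^\top\Omega(\Phi)D\Phi$ satisfies
$$J(x,0)=\begin{pmatrix}\Omega_Z&-I\\I&*\end{pmatrix},$$
so $\hat P^{-1}$ is bounded. Let $\hat T$ be the upper right block of $\hat P_+^{-1}DF(Z)\hat P$, and put
$$\hat\Lambda=\begin{pmatrix}I&\hat T\\0&I\end{pmatrix},\qquad e=(e^x,e^y)=\hat P_+^{-1}E_Z .$$
Since
$$e^y=(\Omega_Z)_+e^x-L_+^\top\Omega(Z_+)E_Z,\tag{4.1}$$
we have $e=O_t(\beta r/t)$.

On $\mathbb T^n_{\rho-r/8}\times\{|y|\le r\}$ we have $D\Phi=O(1)$ and $D^2\Phi=O(1/r)$. So $\Phi$ is invertible on the ball of radius $cr$ about each point $(x,0)$ with $x\in\mathbb T^n_{\rho-r/4}$. Using the branch at $(x+\omega,0)$, we define $G=\Phi^{-1}\circ F\circ\Phi$ for $|y|<cr$. Cauchy estimates give $D^kG=O(r^{1-k})$ for $1\le k\le3$ on a slightly smaller domain.

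**Lemma 4.1.** *For $x\in\mathbb T^n_{\rho-r/2}$ and $|\zeta|_t\le\beta r$,*
$$DG((x,0)+\zeta)=\hat\Lambda(x)+O_t(\beta/t),$$
$$G((x,0)+\zeta)=(x+\omega,0)+\hat\Lambda(x)\zeta+e(x)+O_t(\beta^2r/t).$$

*Proof.* We have $G(x,0)=(x+\omega,0)+e+O(|e|^2/r)$, which is the second formula for $\zeta=0$. By Cauchy estimates, on $y=0$,
$$\partial_xG^x=I+O(\beta/t),\qquad\partial_xG^y=O(\beta/t^2).$$
Also $D\Phi(G(x,0))=\hat P_++O(\beta/t)$, so $\partial_yG^x=\hat T+O(\beta/t)$. The upper right block of the identity $DG^\top J(G)DG=J$ then gives $\partial_yG^y=I+O(\beta/t)$.

Now move by $\zeta=(\xi,\eta)$. The move by $\xi$ changes $\hat T$ by $O(\beta)$. The move by $\eta$ changes every block by $O(|\eta|/r)=O(\beta/t)$. For the lower left block we need more. Since $\partial_x\partial_yG^y=O(\beta/(tr))$ on $y=0$, that block changes by
$$O\big(\beta|\eta|/(tr)+|\eta|^2/r^2\big)=O(\beta/t^2).$$
This proves the first formula. The second follows by integration. ∎

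**Lemma 4.2.** *Let $r'\le r$, $\beta r\le cr'$ and $\rho'+r'\le\rho-r/2$. Suppose that $\zeta=(\xi,\eta)$ is periodic and real-analytic on $\mathbb T^n_{\rho'+r'}$, and that there*
$$\zeta=O_t(\beta r),\qquad\hat\Lambda\zeta-\zeta_++e=O_t(\beta^2r/t).$$
*Then $Z'=\Phi((\theta,0)+\zeta)$ satisfies, on $\mathbb T^n_{\rho'}$,*
$$Z'-Z=O(\beta r),\qquad DZ'-DZ=O(\beta r/r'),\qquad\Omega_{Z'}=O(\beta r/(r't)),$$
$$E_{Z'}=O(\beta^2r/t),\qquad (DZ')_+^\top\Omega(Z'_+)E_{Z'}=O(\beta^2r/t^2).$$
*Moreover, for each real $x$ there is a real $x'=x+O(\beta r)$ with $Z'(x')=Z(x)+O(\beta r/t)$.*

*Proof.* Put $z=(\theta,0)+\zeta$. Then
$$DZ'=D\Phi(z)\binom{I+D\xi}{D\eta},\qquad D\xi=O(\beta r/r'),\qquad D\eta=O(\beta r/(r't)).$$
The upper left block of $J(z)$ is $O(\beta/t+|\eta|/r)=O(\beta/t)$. This gives the first three bounds.

By Lemma 4.1, $w=G(z)-z_+=O_t(\beta^2r/t)$, and $E_{Z'}=D\Phi(z_+)w+O(|w|^2/r)$. This gives the fourth bound. The fifth quantity is
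$$O\big(\beta|w^x|/t+|w^y|+|D\eta_+||w|+|w|^2/r\big)=O(\beta^2r/t^2).$$
For the last claim, solve $x'+\xi(x')=x$. ∎

### 4.2 The Newton scheme

**Proposition 4.3.** *Let $Z$ be regular and $(r,t,\beta)$-accurate on $\mathbb T^n_r$, with $t\gamma r^\tau\ge1$, $|\langle\hat T\rangle^{-1}|\le C_0$ and $\beta\le c$. Then there is an embedded parameterization $K_\infty$, regular on $\mathbb T^n_{r/2}$, such that*
$$E_{K_\infty}=0,\qquad\Omega_{K_\infty}=0,\qquad K_\infty-Z=O(\beta r).$$
*Its averaged torsion has inverse $O(1)$, and the last claim of Lemma 4.2 holds for $K_\infty$.*

*Proof.* We describe one step, for a torus that is $(r,t,\beta)$-accurate on $\mathbb T^n_\rho$ with $t\gamma r^\tau\ge1$. Apply (2.2) to the homotopy $Z_++sE_Z$. Since $F$ is exact symplectic,
$$\langle\chi\rangle=0,\qquad\Omega_Z-(\Omega_Z)_+=d\chi,\qquad\chi^\top=-L_+^\top\Omega(Z_+)E_Z+O\big(|E_Z|(|E_Z|+|DE_Z|)\big).\tag{4.2}$$
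With (4.1), this gives $\langle e^y\rangle=O(\beta^2r/t^2)$. Put
$$\eta=\eta_0-\mathcal Re^y,\qquad\xi=-\mathcal R(e^x+\hat T\eta),$$
where the constant $\eta_0$ is chosen so that $\langle e^x+\hat T\eta\rangle=0$. By (2.3), $\zeta=O_t(\beta r)$ on $\mathbb T^n_{\rho-2r}$. Also $\hat\Lambda\zeta-\zeta_++e=(0,\langle e^y\rangle)$. So Lemma 4.2 applies with $r'=r$.

For the new torus, the form $\chi$ in (4.2) is $O(\beta^2r/t^2)$. Since $\langle\Omega_{Z'}\rangle=0$, (2.3) gives $\Omega_{Z'}=O(\beta^2/t)$. Thus $Z'$ is $(r/2,2^\tau t,C\beta^2)$-accurate on $\mathbb T^n_{\rho-6r}$. The matrices $DZ$ and $\hat T$ have changed by $O(\beta)$.

Start from the triple $(r/24,24^\tau t,C\beta)$ and iterate. The total loss of width is $r/2$, and the changes are summable. So the bounds on $(L^\top L)^{-1}$ and $\langle\hat T\rangle^{-1}$ persist, and the scheme converges.

The limit is an immersion. Suppose $K_\infty(\theta+v)=K_\infty(\theta)+(p,0)$ for one $\theta$ and some $p\in\mathbb Z^n$. By invariance and density this holds for all $\theta$, and averaging gives $v=p$. So $K_\infty$ is an embedding. ∎

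### 4.3 The position of $K$

Let $Z$ be accurate on $\mathbb T^n_r$, with $\|K-Z\|_0\le cr$. Then $K=\Phi((\theta,0)+\zeta)$ for a unique small periodic $C^1$ function $\zeta=(\xi,\eta)$. We call $\zeta$ the *position* of $K$ relative to $Z$. Since $\Phi^{-1}$ is locally Lipschitz, $D\zeta=O(1)$ and
$$|\zeta|\le C\|K-Z\|_0,\qquad|\eta(\theta)|\le C|K(\theta)-Z(x)|\quad\text{for real }x\text{ with }|x-\theta|\le cr.\tag{4.3}$$

**Lemma 4.4.** *Let $t$ be an integer, and suppose that $|\zeta|_t\le\beta r$ and $\varepsilon\le cr$.*

*(a) We have $\zeta_+=\hat\Lambda\zeta+e+O_t(\beta^2r/t+t\|E\|_0)$.*

*(b) If $|\hat T_{[t]}^{-1}|\le C/t$ on $\mathbb T^n$, then*
$$t\|\eta\|_0\le C\big(\|\xi\|_0+t\sup|e|_t+\beta^2r+t^2\|E\|_0\big).$$

*(c) If $H_4$ holds, $t\ge Cm$ and $t^2\varepsilon\le\beta r$, then $|\hat T_{[t]}^{-1}|\le C/t$ on $\mathbb T^n$.*

*Proof.* With $z=(\theta,0)+\zeta$, we have $G(z)=z_++O(\|E\|_0)$. So (a) follows from Lemma 4.1. To get (b), iterate (a) $t$ times and take the first component.

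For (c), Lemma 4.1 gives
$$D\Phi(z_+)^{-1}DF(K)D\Phi(z)=(I+O(\varepsilon/r))DG(z)=\hat\Lambda+O_t(\beta/t).$$
Multiply $t$ such factors. Up to bounded invertible matrices on both sides, $M_t$ equals
$$\begin{pmatrix}I&\hat T_{[t]}\\0&I\end{pmatrix}+O(\beta t).$$
By (3.1) and (3.3), $M_t$ has $n$ singular values of size at least $ct$. Hence the least singular value of $\hat T_{[t]}$ is at least $ct-C-C\beta t$. ∎

## 5. Smoothing in adapted coordinates

We now prove Proposition 2.5. Let $\Gamma$ be a large integer, and put
$$\beta=\Gamma^{-10},\qquad\lambda=\Gamma^{\mu/2}\le\Gamma^{1/4},\qquad\kappa=\beta^2,$$
$$r_k=\lambda^{-2k}\beta^2\ell,\qquad t_k=\Gamma^{k+1}m .$$
The constants in $O(\cdot)$ may depend on $\mu$, but not on $\Gamma$. The constant $c$ of the proposition is chosen after $\Gamma$.

Let $k_*$ be the first index with $t_k\gamma r_k^\tau\ge\Gamma$. This quantity is at most $1$ for $k=0$, and each step multiplies it by $\Gamma^{1-\mu\tau}\in[\Gamma^{1/2},\Gamma]$. Hence
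$$t_{k_*}\gamma r_{k_*}^\tau\le\Gamma^2,\qquad r_{k_*}\ge r_0(\gamma r_0^\tau/\Gamma^2)^{2\mu}.$$
For $c$ small, it follows that
$$\beta^2r_k\ge r_*,\qquad t_k^2\varepsilon\le\beta^2r_k\qquad(0\le k\le k_*).\tag{5.1}$$

### 5.1 The iterative lemma

For $r_{k_*}\le r\le r_0$, the map $K$ is $\beta^2$-flat on $[\beta^2r,\beta^{-2}r]$. Since the kernel is even, $S_rK-K$ and $D^2S_{r/2}K$ are integrals of second differences of $K$. Using $S_r=S_rS_{r/2}$, we obtain
$$\|K-S_rK\|_0\le C\beta^2r,\qquad\|D^2S_rK\|_{2r}\le C\beta^2/r.\tag{5.2}$$
By Lemmas 3.1(a) and 3.2, $|K(\theta+v)-K(\theta)|\ge cr$ for $|v|=r$. With (5.2), this bounds $DS_rK$ from below. So $S_rK$ is regular, with a constant depending only on $n$ and $\sigma$.

We say that $Z$ is *adapted to $(r,t)$* if:

1. $\|Z-S_rK\|_{2r}\le\beta r$;
2. $Z$ is $(r,t,\beta)$-accurate on $\mathbb T^n_r$;
3. the position of $K$ relative to $Z$ satisfies $|\zeta|_t\le\beta r$.

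Condition 1 and (5.2) show that $Z$ is regular on $\mathbb T^n_r$ with a uniform constant, and that $D^2Z=O(\beta/r)$. Since $r\le\beta$, it follows that
$$\|D\hat P\|_r+\|D\hat T\|_r\le C\beta/r.\tag{5.3}$$

**Lemma 5.1 (Iterative Lemma).** *If $k<k_*$ and some $Z$ is adapted to $(r_k,t_k)$, then some $Z'$ is adapted to $(r_{k+1},t_{k+1})$.*

*Proof.* Write $(r,t)=(r_k,t_k)$, and put
$$\bar r=r/\lambda,\qquad r'=r/\lambda^2,\qquad t'=\Gamma t,\qquad S=S_{\bar r}.$$
We use (2.4) with $p\ge40/\mu$, so that $\lambda^{-p}\le\beta^2$. The new torus is
$$Z'=\Phi((\theta,0)+S\zeta).$$

*Step 1: the new error.* On $\mathbb T^n_{2\bar r}$ we have $S\zeta=O_t(\beta r)$, and
$$\hat\Lambda S\zeta-(S\zeta)_++e=S(\hat\Lambda\zeta-\zeta_++e)+\big(\hat\Lambda S\zeta-S(\hat\Lambda\zeta)\big)+(e-Se).$$
Each term is $O_t(\beta^2r/t)$. For the first, use Lemma 4.4(a) and (5.1). The second is $(\hat TS\eta-S(\hat T\eta),0)$, which is bounded by (2.4) and (5.3). The third is bounded by (2.4).

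By Lemma 4.2, $Z'$ is regular on $\mathbb T^n_{\bar r}$, and there
$$E_{Z'}=O(\beta^2r/t),\qquad(DZ')_+^\top\Omega(Z_+')E_{Z'}=O(\beta^2r/t^2),\qquad\Omega_{Z'}=O(\beta\lambda/t).\tag{5.4}$$
The first two bounds are those required at $(r',t')$, because $C\beta\lambda^2\Gamma^2\le1$.

*Step 2: the distance to $K$.* On the real torus, $K-Z=\hat P\zeta+O(\beta^2r)$. By (2.4) and (5.3),
$$Z'-Z=\hat PS\zeta+O(\beta^2r)=S(K-Z)+O(\beta^2r).$$
Using (5.2) and (2.4), we get
$$K-Z'=(K-SK)-(Z-SZ)+O(\beta^2r)=O(\beta^2r).\tag{5.5}$$
Consequently, on $\mathbb T^n_{2r'}$,
$$Z'-S_{r'}K=(Z'-S_{r'}Z')+S_{r'}(Z'-K)=O(\beta^2r).$$
This gives condition 1.

*Step 3: the new position.* Let $\zeta'=(\xi',\eta')$ be the position of $K$ relative to $Z'$. By (5.5), $\zeta'=O(\beta^2r)$. Apply the last claim of Lemma 4.2 at $x=\theta+\xi(\theta)$, and then (4.3). This gives the provisional bound $\eta'=O(\beta r/t)$.

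With (5.4), we see that $Z'$ is $(\bar r,t',\Gamma^{-8})$-accurate and that $|\zeta'|_{t'}\le\Gamma^{-8}\bar r$. By (4.1) and (5.4), its error $e'$ satisfies $t'|e'|_{t'}\le C\Gamma^2\beta^2r$. Parts (c) and (b) of Lemma 4.4 now yield
$$|\zeta'|_{t'}\le C(\Gamma^2\beta^2r+\Gamma^{-16}\bar r+t'^2\varepsilon)\le C\Gamma^{-15}r'.\tag{5.6}$$
This gives condition 3.

*Step 4: the Lagrangian defect.* Let $\Phi'$ be the coordinates associated with $Z'$. Join $Z'$ to $K$ by the homotopy $Z'(\theta+s\xi')$, followed by $\Phi'(\theta+\xi',s\eta')$. By (2.2), $\Omega_K-\Omega_{Z'}=d\chi$, where
$$|\chi|\le C(\|\xi'\|_0\|\Omega_{Z'}\|_0+\|\eta'\|_0)\le C\Gamma^{-15}r'/t'.$$
Hence, on $\mathbb T^n_{r'}$,
$$\Omega_{Z'}=(\Omega_{Z'}-S_{r'}\Omega_{Z'})+S_{r'}\Omega_K-dS_{r'}\chi=O(\beta^2/t'+\varepsilon+\Gamma^{-15}/t').$$
This is at most $\beta/t'$, which completes condition 2. ∎

### 5.2 Proof of Proposition 2.5

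**The initial torus.** We claim that $Z=S_rK$ is adapted to $(r,t)=(r_0,t_0)$. Condition 1 is trivial.

Put $o_0=\beta^2/t$. For $c$ small, $r\le o_0^4$. Expanding $F$ at a nearby point of $K(\mathbb T^n)$ gives, on $\mathbb T^n_r$,
$$E_Z=F(S_rK)-S_r(F\circ K)+S_rE=O(r^2+\varepsilon)=O(\beta^2r/t^2).$$

By Lemma 3.1(a), $o(o_0^3)\le Co_0$. Take a real $\theta$, and a complex $x$ with $|x-\theta|=O(r)$ in the strip. By the decay of the kernel, the columns of $DZ(x)$ are within $O(o_0+r/o_0^3)=O(o_0)$ of the complexification of $V(\theta)$. This plane is Lagrangian up to $O(\varepsilon)$, so $\Omega_Z=O(o_0)$. This proves condition 2.

By (5.2) and (4.3), $\zeta=O(\beta^2r)$. The vector
$$\hat N(\theta+\xi)\eta=K(\theta)-Z(\theta+\xi)$$
has length $O(r)$ and lies within $O(ro_0)$ of $V(\theta)$. Multiplying it by $L^\top\Omega(Z)$, evaluated at $\theta+\xi$, gives $\eta=O(ro_0)$. This proves condition 3.

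**The invariant torus.** By Lemma 5.1, some $Z$ is adapted to $(r,t)=(r_{k_*},t_{k_*})$. By (2.3), for every integer $s\ge t$,
$$|\hat T_{[s]}-s\langle\hat T\rangle|\le C\gamma^{-1}r^{-\tau}\le Cs/\Gamma.\tag{5.7}$$
With Lemma 4.4(c), this gives $|\langle\hat T\rangle^{-1}|\le C$. Proposition 4.3 provides $K_\infty$, regular on a strip of width $r/2\ge r_*$.

**The distance to $K$.** Let $\zeta=(\xi,\eta)$ now be the position of $K$ relative to $K_\infty$. By Proposition 4.3 and (4.3), $\zeta=O_t(\beta r)$. Shifting the phase of $K_\infty$, we may assume that $\langle\xi\rangle=0$. Put $X=\|\xi\|_0$, $Y=\|\eta\|_0$ and $\epsilon=\|E\|_0$.

The torus $K_\infty$ is $(r/2,s,\beta')$-accurate for all $s$ and $\beta'$, and (5.7) holds for its torsion. Apply Lemma 4.4(b) with $\beta'r=2\max(X,sY)$, and absorb the quadratic term. For integers $s\ge t$, we obtain
$$sY\le c_1r\quad\Longrightarrow\quad sY\le C(X+s^2\epsilon),\tag{5.8}$$
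where $c_1$ does not depend on $\Gamma$. There are two cases.

If $X\le t^2\epsilon$, then $\|K-K_\infty\|_0\le C\min(r,t^2\epsilon)$. Since $t\gamma r^\tau\le\Gamma^2$, this implies (2.8). If $\varepsilon\le\varepsilon_*^2$, then $t^2\epsilon\le\epsilon^{1/2}$, which implies (2.8) for every Diophantine pair.

If $X>t^2\epsilon$, we use (5.8) inductively in $s$. It gives $sY\le CX\le c_1r/2$ for all $s\ge t$ with $s^2\epsilon\le X$. Take the largest such $s$, or let $s\to\infty$ if $\epsilon=0$. By Lemma 4.4(a),
$$\|\xi_+-\xi\|_0\le C(Y+X/s+s\epsilon)\le C\sqrt{X\epsilon}.$$
Since $D\xi=O(1)$, inequality (2.6) at the scale $X/(2C)$ gives $X^{2\tau+1}\le C\epsilon/\gamma^2$. This holds for every Diophantine pair of $\omega$. As $Y\le CX$, (2.8) follows. ∎

## 6. Optimality in some examples

All the examples use the standard symplectic form. In each family, $\sigma$ is bounded.

### 6.1 The power of $\gamma$

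Let $n=1$, let $M$ be a large integer, and put
$$q=\lfloor\log M\rfloor,\qquad\omega=[0;q,M,1,1,\dots],\qquad\gamma=1/(M+2).$$
Then $\omega$ is $(\gamma,1)$-Diophantine, and $\alpha=q\omega-1$ satisfies $|\alpha|\le2\gamma/q$. Consider
$$F(x,y)=(x+\bar y,\bar y),\qquad\bar y=y+\gamma^2q^{-2}\sin2\pi qx,\qquad K=(\theta,\omega).$$
The derivative $DF$ is uniformly bounded for $|\mathrm{Im}\,x|\le1/10$. With vertical $N_0$ we have $T=1$, and $\varepsilon\le C\gamma^2/\log(1/\gamma)$.

Suppose that $K_\infty=(h,\cdot)$ is invariant, with $|h'|\le C_1$. Put $X_j=qh(j\omega)-j$ and $v_j=X_j-X_{j-1}$. Then
$$v_{j+1}-v_j=\gamma^2q^{-1}\sin2\pi X_j,\qquad|X_{j+q}-X_j|\le C_1q|\alpha| .$$
Hence $|v_j|\le\bar v:=(2C_1+1)\gamma/q$. The sequence $X_j$ is unbounded, so it spends at least $c/\bar v$ consecutive steps in $[1/8,3/8]$ modulo $1$. This forces $c\gamma^2/q\le\bar v^2$, that is, $q\le C(C_1+1)^2$. That is false for large $M$. So Theorem 2.2 fails for $\delta=0$.

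For $n\ge2$ and $\tau>n$, the usual measure estimate gives $(c\gamma,\tau)$-Diophantine vectors with $|\omega|\le\gamma$. Take $\bar y=y+\epsilon\sin(2\pi x_1)e_1$. On a torus with bounded $DK_\infty$ the steps have length $O(\gamma)$, and the same count forces $\epsilon\le C\gamma^2$. So the exponent $2$ cannot be lowered in any dimension.

### 6.2 The power of $\rho$ for $n=1$

Fix $\omega$, and let $k$ be a large integer with $|\sin2\pi k\omega|\ge1/2$. Put $\varphi=2\pi k\theta$, $g=1+\sin\varphi$ and
$$F(x,y)=(x+\omega+1/k,\ y),\qquad K=\Big(\theta,\frac{\sin\varphi}{2\pi k}\Big),\qquad N_0=(g,\ 1+g\cos\varphi)^\top .$$
Then $B=1$ and $T=g-g_++gg_+(\cos\varphi_+-\cos\varphi)$, so $\langle T\rangle=-\sin2\pi k\omega$.

The hypotheses of [FHL] hold uniformly with $\rho=1/k$, and $\|E\|_\rho\le C\rho$. But $F$ has no invariant curve of frequency $\omega$. Thus the exponent $1$ in Corollary 2.3(1) is optimal, and $\|DE\|_0$ cannot be removed from $\varepsilon$.

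### 6.3 The twist condition for $n\ge2$

By Dirichlet's theorem, infinitely many $k\in\mathbb Z^n$ satisfy $\mathrm{dist}(k\cdot\omega,\mathbb Z)\le C|k|^{-n}$. Let $\mathbf e\perp k$ be a unit vector, and put $\Pi=I-\mathbf e\mathbf e^\top$ and $\rho=1/|k|$. Consider
$$F(x,y)=(x+\omega+\rho^{n+1}\mathbf e+\Pi y,\ y),\qquad K=\Big(\theta+\frac{\rho}{2\pi}\sin(2\pi k\cdot\theta)\,\mathbf e,\ 0\Big),$$
with vertical $N_0$. Then $T=(DK^x_+)^{-1}\Pi(DK^x)^{-\top}$, and
$$\langle T\rangle=\Pi+\tfrac12\cos(2\pi k\cdot\omega)\,\mathbf e\mathbf e^\top$$
is uniformly positive definite. Moreover, $\Omega_K=0$, $\|E\|_\rho\le C\rho^{n+1}$ and $\varepsilon\le C\rho^n$.

Every orbit advances in the direction $\mathbf e$ by $\omega\cdot\mathbf e+\rho^{n+1}$ at each step. So there is no invariant torus of frequency $\omega$. For $n\ge2$, hypothesis $H_4$ therefore cannot be replaced by a bound on $\langle T\rangle^{-1}$ in Theorem 2.1.

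### 6.4 The distance to the invariant torus

Let $n=1$ and $F(x,y)=(x+y,y)$. Suppose that $\mathrm{dist}(k\omega,\mathbb Z)\le Ck^{-\tau}$ for infinitely many $k$. For these $k$, put
$$u=\frac{\sin2\pi k\theta}{4\pi k},\qquad K=(\theta+u,\ \omega+u_+-u).$$
Then $\|E\|_0\le Ck^{-2\tau-1}$ and $\varepsilon\le Ck^{-2\tau}$. The invariant parameterizations are $(\theta+\theta_0,\omega)$, and each is at distance at least $1/(4\pi k)$ from $K$. So the exponent in (2.8) is optimal.
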